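\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\pn}{pn}
\DeclareMathOperator{\bare}{bare}
\DeclareMathOperator{\wt}{wt}

\title{Decomposing orientations of regular graphs into paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of directed paths needed to decompose a digraph $D$ is at least its excess $\ex(D)=\frac12\sum_v|d^+(v)-d^-(v)|$. For large tournaments this number is well understood, following work on two conjectures of Alspach, Mason, and Pullman from 1976. We give a sharp upper bound for orientations of regular graphs of any density. If $d$ is a sufficiently large constant, then every orientation $D$ of a connected $d$-regular graph on $n\ge d+4$ vertices decomposes into at most $\ex(D)+dn/(2d+2)$ paths. The bound is attained whenever $d$ is even and $d+1$ divides $n$. In particular, the bound in Gallai's path decomposition conjecture holds for every Eulerian orientation of such a graph.
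\end{abstract}

\maketitle

\section{Introduction}

Many decomposition theorems for graphs become far harder once an orientation is prescribed. Walecki decomposed the complete graph of odd order into Hamilton cycles in the nineteenth century. Kelly's conjecture, that this can be done in every Eulerian orientation, was proved for large orders only in 2013, by K\"uhn and Osthus~\cite{KO}. This paper concerns the corresponding problem for paths, with the complete graph replaced by an arbitrary regular graph.

Paths and cycles in digraphs are always directed. The \emph{path number} $\pn(D)$ of a digraph $D$ is the least number of paths whose edge sets partition $E(D)$. Write $\ex(v):=d^+(v)-d^-(v)$. Every vertex $v$ is an end of at least $|\ex(v)|$ paths in such a partition, and so, as Alspach and Pullman~\cite{AP} observed,
\[
\pn(D)\ge \ex(D):=\frac12\sum_{v\in V(D)}|\ex(v)|.
\]
We call $\ex(D)$ the \emph{excess} of $D$. The basic question is how far $\pn(D)$ can be from $\ex(D)$.

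\begin{conjecture}[Alspach, Mason, Pullman~\cite{AMP}]\label{conj:AMP}
Let $T$ be a tournament on $n$ vertices.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $n$ is even, then $\pn(T)=\ex(T)$.
\item If $T$ is regular and $n\ge3$, then $\pn(T)=(n+1)/2$.
\end{enumerate}
\end{conjecture}

Lo, Patel, Skokan, and Talbot~\cite{LPST} proved (a) when $\ex(T)>Cn$, and proposed looking for analogues beyond tournaments. Gir\~ao, Granet, K\"uhn, Lo, and Osthus~\cite{GGKLO} then proved both parts for large $n$. They also extended (b) by showing that $\pn(D)=d/2+1$ for every Eulerian orientation $D$ of a $d$-regular graph with $d\ge(3/4+o(1))n$.

Much less is known for sparser regular graphs. For odd $d$, Pullman conjectured that every orientation $D$ of a $d$-regular graph has $\pn(D)=\ex(D)$. Patel and Y{\i}ld{\i}z~\cite{PY} confirmed this for random regular graphs and for graphs of large girth. For even $d$ the excess can be zero, and the natural point of comparison is the following undirected problem.

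\begin{conjecture}[Gallai; see~\cite{Lov}]\label{conj:Gallai}
Every connected graph on $n$ vertices decomposes into at most $\lceil n/2\rceil$ paths.
\end{conjecture}

Lov\'asz~\cite{Lov} proved this when all degrees are odd. An asymptotic version is known for dense graphs~\cite{GGKO}, and almost all edges of a $d$-regular graph can be decomposed into paths of length about $d$~\cite{MMPS}. For directed paths, the best general bound that we know of is $\pn(D)\le\ex(D)+O(n\log d)$. It follows from work of Knierim, Larcher, Martinsson, and Noever~\cite{KLMN} on the conjecture of Bollob\'as and Scott~\cite{BS} that Eulerian digraphs decompose into $O(n)$ cycles. Bai and Wu~\cite{BW} recently proved the fractional version of that conjecture.

Our main result gives the sharp bound for every large even $d$. No relation between $n$ and $d$ is assumed.

\begin{theorem}\label{thm:main}
There exists $d_0$ such that if $D$ is an orientation of a connected $d$-regular graph on $n$ vertices with $d\ge d_0$, then
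\[
\pn(D)\le \ex(D)+\max\Big\{\frac d2+1,\ \frac{dn}{2d+2}\Big\}.
\]
In particular, $\pn(D)\le\ex(D)+\lceil n/2\rceil$.
\end{theorem}

The second term in the maximum is the larger one as soon as $n\ge d+4$. In that range the theorem says that an Eulerian orientation decomposes into paths of average length at least $d+1$. The first term is needed, because in an Eulerian orientation the first vertex of any path lies on at least $d/2+1$ paths. The second cannot be improved either.

\begin{proposition}\label{pr:tight}
Let $d\ge4$ be even and let $n=t(d+1)$ with $t\ge2$. Some connected $d$-regular graph on $n$ vertices has no decomposition into fewer than $dn/(2d+2)$ paths. Hence its Eulerian orientations $D$ satisfy $\pn(D)\ge\ex(D)+dn/(2d+2)$.
\end{proposition}

\begin{proof}
Take $t$ copies of $K_{d+1}$, delete an edge $x_iy_i$ from the $i$th copy, and add the edges $x_iy_{i+1}$, with indices modulo $t$. Each copy keeps more than $d^2/2$ edges and so needs at least $d/2+1$ paths. Each new edge saves at most one path, so at least $td/2$ paths are needed.
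\end{proof}

Forgetting the orientation, and using Lov\'asz's theorem for odd $d$, we obtain the following.

\begin{corollary}
Conjecture~\ref{conj:Gallai} holds for $d$-regular graphs with $d\ge d_0$. If $d$ is even and $n\ge d+4$, then $dn/(2d+2)$ paths suffice.
\end{corollary}

We deduce Theorem~\ref{thm:main} from a stronger statement. It shows that the bound is nearly attained only when most vertices lie in almost isolated near-cliques, as in Proposition~\ref{pr:tight}.

\begin{theorem}\label{thm:stab}
There exist $c>0$ and $d_0$ with the following property. Let $D$ be an orientation of a connected $d$-regular graph with $d\ge d_0$. Then $V(D)$ can be partitioned into sets $R,S_1,\dots,S_t$, where $d+1\le|S_i|\le1.01d$ and at most $d/100$ edges join $S_i$ to its complement, such that
\[
\pn(D)\le\ex(D)+\max\Big\{\frac d2+1,\ \frac{td}2+\Big(\frac12-c\Big)|R|\Big\}.
\]
\end{theorem}

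Here $R$ may be empty and $t$ may be zero. Theorem~\ref{thm:main} follows at once, since $d/2\le d|S_i|/(2d+2)$ and $1/2-c\le d/(2d+2)$ for large $d$.

The proof starts from an idea of Mubayi and Verstra\"ete~\cite{MV}, given a weighted form by Bai and Wu~\cite{BW}. One considers the best path inside a random vertex set, and bounds the total effect on it of deleting single vertices. Our main new point is that this effect can be moved from a vertex to nearby vertices at negligible cost. This gives the constant $1/2$, and it gives a smaller constant away from near-cliques. It also shows that the fractional problem becomes proportionally cheaper when edges are deleted at random, which is what allows us to round. The results of~\cite{KO,KLOS} are used only inside near-cliques.

\subsection{Outline}
Section~\ref{se:prelim} contains notation, the results that we quote, and an overview of the proof. In Section~\ref{se:pockets} we decompose almost isolated near-cliques. Section~\ref{se:frac} bounds the cost of fractional decompositions, and Section~\ref{se:round} turns them into genuine decompositions. In Section~\ref{se:final} we treat the remaining near-cliques and prove Theorem~\ref{thm:stab}.

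\section{Notation and preliminaries}\label{se:prelim}

\subsection{Notation}
We write $xy$ for an edge from $x$ to $y$, $N^+(x)$ and $N^-(x)$ for the out- and in-neighbourhood of $x$, and $N(x)$ for their union. The minimum of all in- and outdegrees of $G$ is $\delta^0(G)$. Distances and components refer to the underlying graph. The indicator function of a set $U$ is $I_U$. For a function $a$ we write $a(U):=\sum_{x\in U}a(x)$.

From now on $D$ is an orientation of a connected $d$-regular graph. We put
\[
k:=d/2,\qquad k_v:=k+|\ex(v)|/2=\max\{d^+(v),d^-(v)\},\qquad \omega:=k^{1/1000}.
\]
We fix constants with
\[
0<1/d\ll q\ll\theta\ll\eps\ll\beta\ll1,
\]
meaning that each is small enough in terms of those to its right, and we set $\eta:=\eps^{1/3}$. Asymptotic notation refers to $d\to\infty$. It may depend on $q,\theta,\eps,\beta$ but on nothing else. For instance, $o(|R|)$ is at most $|R|$ times a function of $d$ that tends to zero, whatever the size of $R$. We ignore rounding where it plays no role.

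\subsection{Basic tools}
We use the inequalities of Chernoff, Hoeffding, and McDiarmid in their usual forms (see~\cite{JLR}), together with the following.

\begin{theorem}[Freedman~\cite{Fre}]\label{thm:freedman}
Let $M_0,\dots,M_i$ be a martingale whose increments have absolute value at most $b$ and have conditional variances summing to at most $V$. Then $\mathbb{P}(|M_i-M_0|\ge s)\le2\exp(-s^2/(2V+2bs))$.
\end{theorem}

A directed multigraph is \emph{Eulerian} if every vertex has equal in- and outdegree. The next result is a directed form of the Lov\'asz--Cherkassky theorem.

\begin{theorem}[Lomonosov; see~\cite{Fra,IKN}]\label{thm:lom}
Let $G$ be an Eulerian directed multigraph and let $T\subseteq V(G)$. For $t\in T$, let $\lambda(t)$ be the least number of edges leaving a set $U$ with $U\cap T=\{t\}$. Then $G$ contains $\sum_{t\in T}\lambda(t)$ edge-disjoint paths, each having two distinct ends in $T$ and no inner vertex in $T$.
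\end{theorem}

At most $\lambda(t)$ of these paths start at $t$ and at most $\lambda(t)$ end there, so both numbers are exactly $\lambda(t)$.

\subsection{Robust expanders}
A digraph on $m$ vertices is a \emph{robust $(\nu,\tau)$-outexpander} if, for every set $U$ with $\tau m\le|U|\le(1-\tau)m$, at least $|U|+\nu m$ vertices have at least $\nu m$ in-neighbours in $U$.

\begin{theorem}\label{thm:robust}
Let $1/m\ll\nu\ll\tau\ll1$ and let $G$ be a digraph on $m$ vertices with $\delta^0(G)\ge m/3$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $G$ is an oriented graph with $\delta^0(G)\ge2m/5$, then $G$ is a robust $(\nu,\tau)$-outexpander \cite[Lemma 13.1]{KO}.
\item If $G$ is a robust $(\nu,\tau)$-outexpander, then it has a Hamilton path from any vertex to any other \cite[Corollary 6.9]{KLOS}.
\item If $G$ is a regular robust $(\nu,\tau)$-outexpander, then it decomposes into Hamilton cycles \cite{KO}.
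\end{enumerate}
\end{theorem}

We need only the following consequence. The device of adding a vertex is taken from~\cite{LPST}.

\begin{corollary}\label{cor:ham}
Let $m$ be large and let $G$ be an oriented graph on $m$ vertices with $\delta^0(G)\ge2m/5$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $G$ has a Hamilton path from any vertex to any other.
\item Suppose that $X\subseteq V(G)$ and $d^+(v)=d^-(v)=|X|-I_X(v)$ for all $v$. Then $G$ decomposes into $|X|$ Hamilton paths, one starting and one ending at each vertex of $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is immediate. For (b), add a vertex joined to $X$ in both directions. The result is an $|X|$-regular robust $(\nu/2,2\tau)$-outexpander. Decompose it into Hamilton cycles and delete the new vertex.
\end{proof}

\subsection{Networks and ports}
An \emph{entry} is an edge with a head but no tail, and an \emph{exit} is an edge with a tail but no head. Both are called \emph{half-edges}, and ordinary edges are called \emph{proper}. A \emph{network} is an oriented graph together with some half-edges, such that equally many edges enter and leave each vertex $v$. This number is the \emph{degree} $\deg(v)$.

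A path in a network has at least one vertex. It may begin with an entry and may finish with an exit. An end without a half-edge is \emph{bare}, and $\bare(P)\in\{0,1,2\}$ is the number of bare ends of $P$. We call $P$ \emph{complete} if $\bare(P)=0$. A \emph{perfect decomposition} of a network is a partition of its edges into complete paths. Deleting the edges of a complete path from a network leaves a network.

To \emph{add a port} at $v$ is to add one entry and one exit at $v$. Any path $P$ can be removed from a network at the cost of $\bare(P)$ ports: we add a port at each bare end and delete the completed path. This operation increases no degree.

For $S\subseteq V(D)$, the network $\cN(S)$ consists of $D[S]$ and two kinds of half-edges. Each edge of $D$ with exactly one end in $S$ becomes a \emph{boundary} half-edge. Each $v\in S$ also receives $|\ex(v)|$ \emph{excess} half-edges, which are entries if $\ex(v)>0$ and exits otherwise. Thus $v$ has degree $k_v$ in $\cN(S)$. If $\cN(V(D))$ has a perfect decomposition after $j$ ports are added, then counting entries gives $\pn(D)\le\ex(D)+j$.

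\subsection{Overview}
Our budget is slightly less than half a port per vertex. Call a nonempty set $S\subseteq V(D)$ a \emph{pocket} if $|S|\le(2+\beta)k$ and $\cN(S)$ has at most $200\theta k$ half-edges.

\medskip\noindent
{\bf Step 1 - remove the pockets.} A pocket has at least $2k+1$ vertices. We show that it costs at most $k+1$ ports, and at most $k$ if some path has exactly one end in it. There is no room for error here.

\medskip\noindent
{\bf Step 2 - decompose the rest approximately.} On the remaining set $R$ we repeatedly remove a random path, drawn from an optimal fractional decomposition of what is left. Every edge then disappears at the same rate. This lets us bound the total cost by a local formula, which is at most $1/2+o(1)$ per vertex and is smaller outside near-cliques.

\medskip\noindent
{\bf Step 3 - gain in the near-cliques.} A near-clique in $R$ is not a pocket, so it has many routes to the outside. Before Step 2 we take out paths that each span one near-clique and then leave it, possibly to span another. This saves a constant per vertex, which pays for the errors in Step 2.

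\section{Exact decomposition of pockets}\label{se:pockets}

\begin{lemma}\label{lma:pocket}
Let $S$ be a pocket, let $m$ be the number of entries of $\cN(S)$, and let $k_S:=\max_{v\in S}k_v$. Then $d$ is even and $|S|\ge d+1$. Moreover, after adding $k_S+1-m$ ports to $\cN(S)$, there is a perfect decomposition in which each path contains at most one of the original half-edges.
\end{lemma}

\begin{proof}
We have $\delta^0(D[S])\ge(1-200\theta)k$, so most vertices of $S$ meet no half-edge. Such a vertex has excess zero and has $d$ neighbours in $S$. This proves the first assertion.

There are $m$ exits as well as $m$ entries, and $m\le100\theta k$. Put $h:=k_S+1$, $\ell:=20(m+1)$ and $t:=2m+\ell$. Choose distinct vertices $y_1,\dots,y_m,z_1,\dots,z_\ell\in S$ that meet no half-edge, and a set $X$ of $h-t$ further vertices. Let $\Pi$ be the set of all these $h-m$ vertices, and add one port at each of them. For $v\in S$ put $s_v:=h-k_v-I_\Pi(v)$. As $k_S\le k+m/2$, we have $0\le s_v\le m+1$.

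We first remove $t$ complete paths. For $i\le m$, one runs from the $i$th original entry to the port at $y_i$, and one runs from the port at $y_i$ to the $i$th original exit. These $2m$ paths are to span $S$. For $j\le\ell$, a path $Q_j$ runs from the port at $z_j$ to the port at $z_{j+1}$, where $z_{\ell+1}:=z_1$.

To specify the vertex sets of the $Q_j$, divide them into $20$ groups of size $m+1$. Partition $S$ into sets $U_1,\dots,U_{20}$ of size at most $|S|/19$, so that no path of the $g$th group has an end in $U_g$. Each $v\in U_g$ is omitted from exactly $s_v$ paths of the $g$th group and lies on all the other $Q_j$.

We find the $t$ paths one at a time by Corollary~\ref{cor:ham}(a). This is possible because the unused edges inside each prescribed vertex set have minimum semi-degree at least $(1-200\theta)k-t-|S|/19\ge2|S|/5$.

In the remaining network each vertex $v$ has degree $k_v+I_\Pi(v)-(t-s_v)=h-t=|X|$, and the only half-edges are the ports at $X$. Corollary~\ref{cor:ham}(b) completes the decomposition.
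\end{proof}

\section{Fractional decompositions}\label{se:frac}

A \emph{fractional decomposition} of a network $H$ gives each path $P$ a weight $x_P\ge0$ so that $\sum_{P\ni e}x_P=1$ for every edge $e$. Let $\bare^*(H)$ be the least value of $\sum_Px_P\bare(P)$.

We fix a probability density $\mu$ on $[0,1]$ by
\[
\mu(t):=\begin{cases}
0&\text{if }\min\{t,1-t\}<\theta/1000,\\
1-2\theta&\text{if }\theta/1000\le\min\{t,1-t\}<1/1000,\\
\mu_0&\text{otherwise.}
\end{cases}
\]
The normalising constant satisfies $1\le\mu_0\le1+\theta/100$. In this section we use only that $\mu\le2$ and that $\mu$ vanishes near $0$ and $1$.

A \emph{probe} from a vertex $x$ is a random walk with at most four edges that starts at $x$ and may use edges in either direction. It either stops at a vertex or finishes by traversing a half-edge. Its distribution is arbitrary.

\begin{lemma}\label{lma:frac}
Let $H$ be a network on a set $R$ and let $\omega\le\Delta\le3k$. Let $R_0\subseteq R$ consist of vertices with at most $\Delta$ in-neighbours and at most $\Delta$ out-neighbours in $H$. Suppose that from each $x\in R_0$ we are given a $+$-probe and a $-$-probe. For $*\in\{+,-\}$ put
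\[
c^*(z,u):=\sum_{x\in R_0\,:\,u\in N_H^*(x)}\mathbb{P}(\text{the $*$-probe from $x$ stops at $z$}).
\]
Suppose that
\begin{enumerate}[label={\rm(\roman*)}]
\item the expected number of traversals of any one edge, summed over all probes, is at most $\Delta^{-2/3}$;
\item $\mu(t)\big(tc^+(z,u)+(1-t)c^-(z,u)\big)\le c(z)$ for all $t\in[0,1]$ and $z,u\in R$;
\item each $z\in R$ has $m(z)$ entries and $m(z)$ exits that no probe can traverse.
\end{enumerate}
Then
\[
\bare^*(H)\le2\sum_{z\in R}\max\{c(z)-m(z),0\}+4|R\setminus R_0|+O(\omega^{-1/7}|R|).
\]
\end{lemma}

\begin{proof}
By linear programming duality, there are real edge weights $w(e)$ with sum $\bare^*(H)$ such that $w(P)\le\bare(P)$ for every path $P$.

For $v\in R$ and $W\subseteq R$, consider the paths that end at $v$ without an exit and have all their other vertices in $W$. The \emph{value} of such a path $P$ is $w(P)$ if it begins with an entry, and $w(P)-1$ otherwise. Let $F_v(W)$ be the largest value. Then $F_v$ is increasing in $W$ and takes values in $[-1,1]$. Put $\rho(v):=F_v(R)-F_v(\emptyset)\le2$. We have
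\begin{align}
F_v(W\cup\{u\})&\ge F_u(W\setminus\{v\})+w(uv)&&\text{for a proper edge }uv,\label{eq:proper}\\
F_v(\emptyset)&\ge w(e)&&\text{for an entry $e$ at }v,\label{eq:entry}\\
0&\ge F_v(R)+w(e)&&\text{for an exit $e$ at }v.\label{eq:exit}
\end{align}

Choose $t$ with density $\mu$, and put each vertex into $W$ independently with probability $t$. Write $\E_t$ for expectation given $t$. The \emph{influence} of $u$ on $F_x$ is
\[
J_x(u):=\E_t\big[F_x(W\cup\{u\})-F_x(W\setminus\{u\})\big]\ge0,
\]
which is a function of $t$. Since $J_x(R)=\frac{d}{dt}\E_tF_x(W)$, we have
\begin{equation}\label{eq:russo}
\int_0^1J_x(R)\,dt=\rho(x).
\end{equation}

Define the \emph{slack} and the \emph{loss} of a proper edge $uv$ by
\begin{align*}
s(uv)&:=\E\big[F_v(W\cup\{u\})-F_u(W\setminus\{v\})-w(uv)\big],\\
l(uv)&:=\E\big[F_v(W\cup\{u\})-F_v(W)+F_u(W)-F_u(W\setminus\{v\})\big]\\
&\phantom{:}=\E\big[(1-t)J_v(u)+tJ_u(v)\big].
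\end{align*}
A half-edge $e$ at $v$ has loss zero. Its slack is $\E[F_v(W)-w(e)]$ if it is an entry, and $\E[-F_v(W)-w(e)]$ if it is an exit. By \eqref{eq:proper}--\eqref{eq:exit}, all the quantities inside these expectations are nonnegative.

Now sum $w(e)+s(e)-l(e)$ over all edges. Each term $\E F_v(W)$ occurs equally often with either sign, so
\begin{equation}\label{eq:sum}
\bare^*(H)=\sum_el(e)-\sum_es(e)=\sum_{x\in R}\Lambda_x-\sum_es(e),
\end{equation}
where
\[
\Lambda_x:=\E\big[tJ_x(N_H^+(x))+(1-t)J_x(N_H^-(x))\big].
\]
By \eqref{eq:russo} we have $\Lambda_x\le4$, and so $\sum_el(e)\le4|R|$.

The next claim moves influence along an edge. It is a simple form of the level-one inequality for functions on the discrete cube; compare~\cite{Tal}.

\begin{claim}\label{clm:move}
There is $\kappa=O(\sqrt\Delta\log k)$ such that the following holds for every $U\subseteq R$ with $|U|\le\Delta$. If $e=uv$ is a proper edge, then
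\[
\E|J_v(U)-J_u(U)|\le\kappa(s(e)+l(e))+O(1/k).
\]
If $e$ is a half-edge at $v$, then $\E J_v(U)\le\kappa s(e)+O(1/k)$.
\end{claim}

\begin{proof}[Proof of claim]
Let $e=uv$. Let $w'$ be the point of $[-2,2]$ nearest to $w(e)$, and put $G:=F_v(W)-F_u(W)-w'$. Then $|G|\le4$ and
\[
\E|G|\le\E|F_v(W)-F_u(W)-w(e)|\le s(e)+l(e).
\]
Put $Y:=|W\cap U|-t|U|$. Treating each vertex of $U$ separately, we see that
\[
t(1-t)\big(J_v(U)-J_u(U)\big)=\E_t[GY].
\]
By Hoeffding's inequality, $|Y|\le\sqrt\Delta\log k$ except with probability $2e^{-2\log^2k}$. Hence $|\E_t[GY]|\le\sqrt\Delta\log k\cdot\E_t|G|+1/k$. As $t(1-t)\ge\theta/2000$ on the support of $\mu$, the first bound follows. The second is proved in the same way, with $G$ equal to $F_v(W)$ minus a constant.
\end{proof}

For $x\in R_0$ and $*\in\{+,-\}$, apply Claim~\ref{clm:move} with $U=N_H^*(x)$ to every edge of the $*$-probe from $x$. This replaces $J_x(U)$ by $J_z(U)$ if the probe stops at $z$, and by zero if it finishes with a half-edge. Let $E'$ be the set of edges that some probe can traverse. Averaging over the probes and using (i), (ii) and \eqref{eq:russo}, we obtain
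\[
\sum_{x\in R_0}\Lambda_x\le\sum_{z\in R}c(z)\rho(z)+\kappa\Delta^{-2/3}\sum_{e\in E'}(s(e)+l(e))+O(|R|/k).
\]
Here $\kappa\Delta^{-2/3}\le\omega^{-1/7}\le1$, so the slack on the right is cancelled by the slack of $E'$ in \eqref{eq:sum}.

Finally, by \eqref{eq:entry} and \eqref{eq:exit}, an entry and an exit at $z$ have total slack at least $\rho(z)$. So (iii) gives $\sum_{e\notin E'}s(e)\ge\sum_zm(z)\rho(z)$. Substituting into \eqref{eq:sum} proves the lemma.
\end{proof}

\section{Rounding}\label{se:round}

\subsection{Absorbing a sparse leftover}
Lemma~\ref{lma:frac} needs large degrees, so our random process must stop early. We deal with what remains by mixing it into a network of large girth, reserved in advance.

A \emph{pairing} of a network is a choice, at every vertex, of a bijection from the incoming to the outgoing edges. It partitions the edges into closed trails and \emph{open} trails, the latter running from an entry to an exit. A trail can be cut at any of its vertices by adding a port there.

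\begin{lemma}\label{lma:trails}
Let $H$ be a network on $R$ in which every vertex has at most $\rho$ out-neighbours, and let $\ell\in\mathbb{N}$. For a cycle $C$ put $\wt(C):=\prod_{v\in V(C)}1/\min\{\deg(v),\rho\}$. The trails of a uniformly random pairing can be cut into complete paths, each with at most $\ell$ proper edges, using on average at most
\[
\frac{2\rho|R|}{\ell}+\rho\sum_{|C|\le\ell}|C|\wt(C)
\]
ports.
\end{lemma}

\begin{proof}
Given $C$ and $v\in V(C)$, a trail runs once around $C$ from $v$ to $v$ with probability at most $\rho\wt(C)$. Whenever this happens with $|C|\le\ell$, cut that subtrail at an inner vertex. Then cut every trail with more than $\ell$ proper edges into pieces with at most $\ell$ proper edges. This takes at most $2\rho|R|/\ell$ further cuts, and no piece repeats a vertex.
\end{proof}

To estimate the sum, give each proper edge leaving $v$ the weight $1/\min\{\deg(v),\rho\}$, and multiply weights along walks. Then
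\begin{equation}\label{eq:walks}
\text{the directed walks of a given length from a given vertex have total weight at most }1.
\end{equation}

\begin{lemma}\label{lma:absorb}
Let $r:=\omega^5$. Let $H$ be a network on $R\subseteq V(D)$ whose proper edges lie in $D$ and whose degrees are at least $qk/2$. After adding $o(|R|)$ ports to $H$, we can find a network $G\subseteq H$ on $R$ such that
\begin{enumerate}[label={\rm(\roman*)}]
\item every vertex has at most $4r$ in-neighbours and at most $4r$ out-neighbours in $G$;
\item if $L$ is a network on $R$ whose proper edges lie in $D-E(G)$, and every vertex has at most $3\omega$ in-neighbours and at most $3\omega$ out-neighbours in $L$, then $G\cup L$ has a perfect decomposition after $o(|R|)$ ports are added.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lma:trails} with $\rho=2k$ and $\ell=r^2$. The last edge of a closed walk has weight $O(1/k)$. So \eqref{eq:walks} gives $\sum_{|C|=j}|C|\wt(C)=O(|R|/k)$ for each $j$, and on average there are $O((k/\ell+\ell)|R|)$ cuts. Select each of the resulting paths independently with probability $r/k$. Add to $H$ only the ports used by selected paths. Their expected number is $O((r/\ell+r\ell/k)|R|)=o(|R|)$.

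We claim that any $s\le6$ given proper edges all lie on selected paths with probability $O((r\ell/k)^s)$. Indeed, fix the way in which they are divided among $j$ paths, and fix the first of them on each path. Reveal the trails for $\ell$ steps from these $j$ edges. Each newly revealed step produces a given edge with conditional probability $O(1/k)$. So the other $s-j$ edges all appear with probability $O((\ell/k)^{s-j})$, and the $j$ paths are selected with probability $(r/k)^j$.

The underlying graph of $D[R]$ has at most $|R|d^{s-1}$ cycles of length $s$. Hence the selected edges form on average $O(|R|(r\ell)^6/k)=O(k^{-0.9}|R|)$ undirected cycles of length at most six. Also, with probability $1-e^{-\Omega(r)}$, a given vertex lies on at least $qr/4$ selected paths and satisfies (i).

Deselect one path from each short cycle, and all paths through vertices that violate (i). Let $G$ consist of the remaining selected paths, together with enough new ports to raise every degree of $G$ to at least $qr/4$. Each path has at most $\ell+1$ vertices, so this takes $o(|R|)$ ports on average. Fix an outcome that uses $o(|R|)$ ports in all.

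It remains to check (ii). Call a directed walk of three edges in $G\cup L$ \emph{good} unless its edges lie in $G,L,G$, in this order. Since $G$ has no undirected cycle of length at most six, there are at most $1+6\omega$ walks of two edges between given vertices. So there are at most $1+6\omega(1+6\omega)$ good walks between given vertices. On any cycle at least half of the triples of consecutive edges are good, as the triple after a bad one begins in $L$.

Apply Lemma~\ref{lma:trails} to $G\cup L$ with $\rho=5r$ and $\ell=r^{3/2}$. Counting closed walks that end with a good triple and using \eqref{eq:walks}, we get $\sum_{|C|=j}|C|\wt(C)=O(\omega^2r^{-3}|R|)$ for each $j$. So $O(\omega^2r^{-1/2}|R|)=o(|R|)$ ports suffice.
\end{proof}

\subsection{Removing random paths}
Fix $R\subseteq V(D)$. For $a\colon R\to[0,1]$ and $*\in\{+,-\}$, define functions on $R$ by
\[
f_0(y):=\sum_{x\in R\,:\,y\in N^*(x)}\frac{a(x)}{k_x},\qquad
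f_{j+1}(y):=\sum_{x\in N(y)\cap R}\frac{f_j(x)}{2k_x}.
\]
We call $f:=(f_2+f_3)/2$ the \emph{$*$-spread} of $a$. None of these steps increases the total mass. Therefore
\begin{equation}\label{eq:spread}
f_j(R)\le a(R),\qquad f_0\le\frac{a(R)}k,\qquad f_1,f_2,f_3,f\le\frac{a(R)}{2k}.
\end{equation}
The factor $2$ in the last bound is where we use that $D$ has no cycles of length two.

Let $H$ be obtained from $\cN(R)$ by adding ports, and let $\cC$ be a set of edge-disjoint complete paths in $H$. Put $q_e:=q$ if $e$ lies on a path of $\cC$, and $q_e:=1$ otherwise. For $u\in R$, let $a_u^+(x):=q_{xu}$ if $xu\in E(D[R])$, and let $a_u^-(x):=q_{ux}$ if $ux\in E(D[R])$. All other values are zero. Let $f_u^*$ be the $*$-spread of $a_u^*$, and write $f^*_{u,j}$ for the corresponding functions $f_j$.

\begin{lemma}\label{lma:round}
Let $R,H,\cC$ be as above. Suppose that $B\subseteq R$ and $b\colon R\to[0,1]$ satisfy
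\begin{equation}\label{eq:budget}
\mu(t)\big(tf_u^+(z)+(1-t)f_u^-(z)\big)\le b(z)\quad\text{for all }t\in[0,1],\ z\in R,\ u\in R\setminus B.
\end{equation}
Then we can add a random set of ports to $H$, and find a random perfect decomposition $\cP$ of the result, such that
\begin{enumerate}[label={\rm(\roman*)}]
\item the expected number of new ports is at most $b(R)+O(k^2|B|)+o(|R|)$;
\item each path of $\cC$ belongs to $\cP$ with probability at least $1-q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\zeta:=1/\log k$ and $\xi:=\omega^{-1/4}$. We use a random greedy process in the spirit of the R\"odl nibble~\cite{Rod}.

\medskip\noindent
{\bf The process.} Remove each path of $\cC$ independently with probability $1-q$ and put it in $\cP$. This ensures (ii). By Chernoff's inequality, on average $o(|R|)$ ports suffice to raise all degrees to $qk/2$. Apply Lemma~\ref{lma:absorb} and set $G$ aside. Next, let $Z$ contain each vertex of $R$ independently with probability $\zeta$, and add $m_z:=\lceil b(z)/\zeta\rceil$ ports at each $z\in Z$. On average this takes $b(R)+o(|R|)$ ports. Call the resulting network $H_0$.

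Let $\tau\le1/k$ be a sufficiently small positive number. Given $H_i$, take an optimal fractional decomposition $(x_P)$ of $H_i$. Choose at most one path, choosing $P$ with probability $\tau x_P$. Remove it, at the cost of $\bare(P)$ ports, to obtain $H_{i+1}$. Degrees never increase, so a single value of $\tau$ works at all steps.

At each step every remaining edge is removed with probability exactly $\tau$, and the expected cost is $\tau\bare^*(H_i)$. Put $p_i:=(1-\tau)^i$. We stop at the first index $T$ with $p_Tk\le\omega$, so that $\tau T=O(\log k)$.

\medskip\noindent
{\bf Concentration.} A \emph{test} is a family of \emph{items} with weights in $[0,\log^2k]$, of one of two kinds. In a \emph{single test}, the items are edges of $\cN(R)$ that all enter, or all leave, the same vertex. In a \emph{pair test} we fix distinct vertices $u,y$. The items are then the pairs of edges $\{xu,xy\}$, or else the pairs of edges $\{ux,yx\}$, with $x\in R$. The weights may depend on $Z$.

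\begin{claim}\label{clm:conc}
Fix $Z$, a test and $i\le T$, and write $p:=p_i$. Let $X_i$ be the total weight of the items contained in $H_i$. Let $X^\circ$ be the sum over all items of the weight times $\prod_epq_e$, where the product is over the edges of the item. With probability at least $1-k^{-20}$ we have $X_i\le X^\circ+\xi pk$, and for a single test also $X_i\ge X^\circ-\xi pk$.
\end{claim}

\begin{proof}[Proof of claim]
There are at most $2k$ items. A path meets at most two of them, and never contains both edges of a pair. By McDiarmid's inequality and Lemma~\ref{lma:absorb}(i), with probability $1-o(k^{-20})$ the value $X_0$ is within $k^{2/3}$ of the value of $X^\circ$ at $p=1$.

Let $j\in\{1,2\}$ be the number of edges in an item, and put $\pi_h:=(1-j\tau)^h$. Then $\pi_i\le p^j$, with equality if $j=1$. At each step a surviving item is destroyed with probability exactly $j\tau$, so $X_h/\pi_h$ is a martingale. Stop it once it has moved by $s:=\xi pk/(2\pi_i)$.

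Up to time $i$, the increments are $O(\log^2k/\pi_i)$. The conditional variance at step $h$ is
\[
O(\tau X_h\log^2k/\pi_h^2)=O(\tau(X_0+s)\log^2k/\pi_h),
\]
and these sum to $O((X_0+s)\log^2k/\pi_i)$. We have $X_0\le2k\log^2k$ and $\pi_i\le p$. So by Theorem~\ref{thm:freedman}, the martingale moves by $s$ with probability at most $2\exp(-\Omega(\xi^2pk/\log^4k))$. As $pk\ge\omega/2$, the claim follows.
\end{proof}

Fix $i\le T$ and write $p:=p_i$. For an edge $e$ of $\cN(R)$ at a vertex $y$, let $x$ denote its other end, if it has one. At $y$ we use the single tests, on both sides, with weights $g(e)/q_e$ for the following functions $g$:
\begin{enumerate}[label={\rm(T\arabic*)}]
\item $g=1$;
\item $g=I_Z(x)/\zeta$ on proper edges and $g=1$ on half-edges;
\item $g=kf^*_{u,j}(x)/k_x$ on proper edges and $g=0$ on half-edges, where $*\in\{+,-\}$, $0\le j\le2$, and $u$ is within distance five of $y$.
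\end{enumerate}
We also use, for each $u\ne y$ within distance two of $y$,
\begin{enumerate}[label={\rm(T4)}]
\item the pair test in which $\{xu,xy\}$ has weight $k/(k_xq_{xy})$, and the pair test in which $\{ux,yx\}$ has weight $k/(k_xq_{yx})$.
\end{enumerate}
Call $y$ \emph{typical} if all these tests satisfy the conclusion of Claim~\ref{clm:conc} and $|N(y)\cap Z|/\zeta$ is within $\xi k$ of $|N(y)\cap R|$. This fails with probability $O(k^{-15})$. By (T1), a typical vertex has at most $\Delta:=3pk$ in-neighbours and at most $\Delta$ out-neighbours in $H_i$.

Let $R_0$ be the set of vertices that have no neighbour in $B$ and have only typical vertices within distance five. Then $\E|R\setminus R_0|=O(k|B|+|R|/k)$.

\medskip\noindent
{\bf The probes.} Suppose that $i<T$, and consider the following random walk in $\cN(R)$ from a vertex $x\in R_0$. It first decides by a fair coin whether to take three or four steps. For $*=+$ the first step follows a uniformly random edge leaving $x$. For $*=-$ it goes backwards along a uniformly random edge entering $x$. Each later step uses a uniformly random edge at the current vertex, in either direction. The walk finishes early if it uses a half-edge.

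Keep only the outcomes that lie in $H_i$. Multiply the probability of each by $1/(pq_e)$ for every traversal of an edge $e$, and also by $I_Z(z)/\zeta$ if it stops at a vertex $z$. By (T1), (T2) and the condition on $|N(y)\cap Z|$, the weights of the options at each step sum to $1+O(\xi)$. Normalising the total weight to $1$ defines the $*$-probe from $x$.

By (T1) and induction on the length, the unfinished walks from all of $R_0$ that are at a given vertex after a given number of steps have total weight $O(1)$. So the expected number of traversals of an edge is $O(1/(\zeta pk))\le\Delta^{-2/3}$. This is condition (i) of Lemma~\ref{lma:frac}.

For (ii), fix $u$ and $*$. Let $\phi_j(y)$ be the total weight, before any factor involving $Z$, of the walks with $j+1$ steps that end at $y$ and start at some $x\in R_0$ with $u\in N^*_{H_i}(x)$. By (T4) we have $\phi_0(y)\le pf^*_{u,0}(y)+O(\xi)$ for $y\ne u$. Also $\phi_0(u)=O(1)$, and this contributes only $O(1/(pk))=O(\xi)$ to any $\phi_1(y)$. Now
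\[
\phi_{j+1}(y)=\sum_{e}\frac{\phi_j(x)}{2k_xpq_e},
\]
where $e$ runs over the proper edges of $H_i$ at $y$ and $x$ is the other end of $e$. So (T1) and (T3) give $\phi_j(y)\le pf^*_{u,j}(y)+O(\xi)$ for $j=1,2,3$. It follows that
\[
c^*(z,u)\le I_Z(z)\big(pf_u^*(z)+O(\xi)\big)/\zeta.
\]
Moreover, $c^*(z,u)=0$ for $u\in B$. By \eqref{eq:budget}, condition (ii) holds with $c(z)=pm_z+O(\xi/\zeta)$ for $z\in Z$ and $c(z)=0$ otherwise.

The probes do not use ports. Each of the $m_z$ entries added at $z\in Z$ is in $H_i$ with probability $p$, and any two of them are with probability $(1-2\tau)^i\le p^2$. So the number that survive has mean $pm_z$ and variance at most $pm_z$. The same holds for the exits. Let $m(z)$ be the smaller of these two numbers, and let $m(z):=0$ for $z\notin Z$. Then (iii) holds, and for $z\in Z$,
\[
\E\max\{c(z)-m(z),0\}=O\big(\sqrt{p/\zeta}+\xi/\zeta\big).
\]

\medskip\noindent
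{\bf The total cost.} Lemma~\ref{lma:frac} now gives
\[
\E\bare^*(H_i)=O\big(\sqrt{\zeta p_i}\,|R|+k|B|+\omega^{-1/7}|R|\big).
\]
We have $\tau\sum_i\sqrt{p_i}=O(1)$ and $\tau T=O(\log k)$. So on average the process uses $O(k^2|B|)+o(|R|)$ ports.

Finally, remove as a separate path each proper edge of $H_T$ at a vertex that is not typical at time $T$. On average this costs $o(|R|)$ ports. What remains is a network $L$ as in Lemma~\ref{lma:absorb}(ii). So $o(|R|)$ further ports give a perfect decomposition of $G\cup L$, and this completes $\cP$.
\end{proof}

\section{The final decomposition}\label{se:final}

Fix a maximal family $\cS$ of disjoint pockets, and let $R$ be the set of vertices outside them. Thus no subset of $R$ is a pocket. Each boundary half-edge of $\cN(R)$ comes from an edge of $D$ with one end in some $S\in\cS$, and we say that it \emph{belongs to} $S$. A complete path or open trail is an \emph{$S$-loop}, or just a \emph{loop}, if both of its half-edges belong to $S$.

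\subsection{Finding the near-cliques}
A \emph{core} is a nonempty set $C\subseteq R$ with $|C|\le2k$ and $\delta^0(D[C])\ge(1-20\eta)k$. Fix a maximal family of disjoint cores. For each core $C$ in this family put
\begin{align*}
K&:=\{v\in R:|N(v)\cap C|\ge(2-\beta)k\},\\
K^\circ&:=\{v\in R:|N^+(v)\cap C|,\ |N^-(v)\cap C|\ge(1-150\eta)k\}.
\end{align*}
We call $K$ a \emph{cluster} and the vertices of $K^\circ$ \emph{inner}. Clearly $C\subseteq K^\circ\subseteq K$, and the clusters are disjoint. At most $80\eta k^2$ edges join $C$ to its complement, so
\begin{equation}\label{eq:cluster}
|K\setminus C|\le80\eta k\qquad\text{and}\qquad(2-40\eta)k\le|K|\le(2+80\eta)k.
\end{equation}
Let $R_1$ be the union of the clusters and let $R_2:=R\setminus R_1$. The next lemma shows that \eqref{eq:spread} is nearly tight only in a cluster.

\begin{lemma}\label{lma:cluster}
Let $a\colon R\to[0,1]$ satisfy $a(R)\le k+1$, and let $f$ be either of its spreads. If $f(z)\ge1/2-\eps$, then $z$ lies in a cluster, and the core $C$ of this cluster satisfies $a(C)\ge(1-150\eta)k$.
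\end{lemma}

\begin{proof}
After scaling $a$ down by $k/(k+1)$, we have $a(R)\le k$ and $f(z)\ge1/2-2\eps$. By \eqref{eq:spread}, both $f_2(z)$ and $f_3(z)$ are at least $1/2-4\eps$.

For $j=1,2$, put $g_j(x):=kf_j(x)/k_x$ on $R$ and $g_j(x):=0$ elsewhere. Then $g_j\le1/2$, and $f_{j+1}(y)$ is the average of $g_j$ over the $2k$ neighbours of $y$ in $D$. Let
\[
A:=\{x:g_1(x)\ge1/2-\eta\},\qquad A':=\{x:g_2(x)\ge1/2-\eta^2\},
\]
and let $C':=N(z)\cap A\cap A'$. We have $|A|\le(2+5\eta)k$. Every $x\in A$ has $k_x\le(1+3\eta)k$, and so has in- and outdegree at least $(1-3\eta)k$ in $D$.

By Markov's inequality, each vertex of $A'$ has at most $2\eta k$ neighbours outside $A$. Likewise $z$ has at most $8\eta^2k$ neighbours outside $A$ and at most $8\eta k$ outside $A'$. Hence $|C'|\ge(2-9\eta)k$ and $|A\setminus C'|\le14\eta k$. So every vertex of $C'$ has at most $16\eta k$ neighbours outside $C'$, and $C'$ is a core.

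We now trace the mass backwards. We have $f_1(C')\ge(1/2-\eta)|C'|\ge(1-7\eta)k$, and at most $32\eta k^2$ edges join $C'$ to its complement. Since $f_0\le1$, these edges contribute at most $16\eta k$ to $f_1(C')$, and so $f_0(C')\ge(1-23\eta)k$. Since $a\le1$, they contribute at most $32\eta k$ to $f_0(C')$, and so $a(C')\ge(1-55\eta)k$.

By maximality, $C'$ meets a core $C$ of our family. A common vertex has at least $(2-40\eta)k$ neighbours in each, so $|C\cap C'|\ge(2-80\eta)k$. Thus $z$ lies in the cluster of $C$, and $a(C)\ge(1-135\eta)k$.
\end{proof}

\subsection{Linking the near-cliques}
We now choose the paths $\cC$ to which Lemma~\ref{lma:round} will be applied.

\begin{lemma}\label{lma:link}
There are a set $B\subseteq R$ with $|B|\le|R|/k^3$, a network $H$ obtained from $\cN(R)$ by adding ports, and a set $\cC$ of edge-disjoint complete paths in $H$, such that
\begin{enumerate}[label={\rm(\roman*)}]
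\item the number of added ports is at most $0.55\theta|R_1|+\eps|R_2|/4+|B|$;
\item every $u\in R\setminus B$ has $a_u^\pm(R)\le k+1$, and $a_u^\pm(R)\le(1-1.4\theta)k$ if $u$ is inner;
\item for all but $o(|R|)$ of the pockets $S\in\cS$ adjacent to $R$, some half-edge belonging to $S$ lies on a path of $\cC$ that is not a loop.
\end{enumerate}
\end{lemma}

\begin{proof}
First choose $Y\subseteq R_2$ with $|Y|\le\eps|R_2|/4$, such that every vertex of $R_2$ with at least $\beta k/2$ neighbours in $R_2$ has at least $100\theta k$ neighbours in $Y$. To find $Y$, take each vertex of $R_2$ with probability $\eps/8$, and then add all neighbours in $R_2$ of the vertices for which the condition fails. The expected size is $(\eps/8+o(1))|R_2|$. Add a port at each vertex of $Y$.

Form an Eulerian directed multigraph by making a new vertex $\infty$ the missing end of every half-edge. For each cluster $K$, add a vertex $t_K$, joined to one vertex of the core of $K$ by $100\theta k$ edges in each direction. Let $T$ consist of $\infty$ and all the $t_K$.

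\begin{claim}\label{clm:cut}
In the notation of Theorem~\ref{thm:lom}, $\lambda(t_K)=100\theta k$ for every cluster $K$.
\end{claim}

\begin{proof}[Proof of claim]
Suppose not. Then some set $U$ with $U\cap T=\{t_K\}$ is joined to its complement by fewer than $200\theta k$ edges. A cut that splits a cluster has at least $k/2$ edges, so each cluster lies inside or outside $U$. In view of the edges at $T$, the cluster $K$ lies inside and all others lie outside. Thus $U\cap R=K\cup A$ for some $A\subseteq R_2$.

The network $\cN(K\cup A)$ has fewer than $200\theta k$ half-edges, but $K\cup A$ is not a pocket. By \eqref{eq:cluster}, this gives $|A|>(\beta-80\eta)k>200\theta k$. So some $x\in A$ meets no edge of the cut, and all $2k$ of its neighbours lie in $K\cup A$. As $x\notin K$, at least $(\beta-80\eta)k\ge\beta k/2$ of them lie in $A$. Hence $|Y\cap U|\ge100\theta k$. The ports at these vertices put $200\theta k$ edges into the cut, a contradiction.
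\end{proof}

Apply Theorem~\ref{thm:lom} and call the resulting paths \emph{links}. Exactly $100\theta k$ links start at each $t_K$, and the same number end there. Keep each link independently with probability $1/100$.

A vertex of $R$ is \emph{overloaded} if it lies on more than $k/20$ kept links. A cluster $K$ \emph{fails} if it contains an overloaded vertex, or if the number of kept links starting at $t_K$, or ending at $t_K$, differs from $\theta k$ by more than $k^{2/3}$. Let $B$ consist of the overloaded vertices and the vertices of failed clusters. Each vertex of $R$ lies on at most $3k$ links. So by Chernoff's inequality we can fix an outcome with $|B|\le|R|/k^3$.

Shorten each kept link as follows. If it starts at $t_K$, delete everything before its last vertex in $K^\circ$. After that, if it ends at $t_{K'}$, delete everything after its first vertex in $K'^\circ$. At an end in a failed cluster, add a port and complete the link there.

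Now let $K$ be a cluster that does not fail. Choose $\theta k+k^{2/3}$ vertices $v_1,v_2,\ldots\in K^\circ$ that are not ends of links shortened at $K$, and add a port at each. Extend the $i$th link that came from $t_K$ backwards, by a Hamilton path of $D[K^\circ]$ starting at the port at $v_i$. Extend the $i$th link that went to $t_K$ forwards, by a Hamilton path of $D[K^\circ]$ ending at the port at $v_i$. Corollary~\ref{cor:ham}(a) supplies these paths one at a time, since the unused edges in $K^\circ$ always have minimum semi-degree at least $(1-150\eta-1/20-3\theta)k\ge2|K^\circ|/5$.

Each kept link has now become a complete path. We call these paths \emph{special}. They are edge-disjoint, and none of them is a loop. Let $H$ be $\cN(R)$ with all the ports added so far. Then (i) follows from \eqref{eq:cluster}.

Let $H'$ be $H$ with the special paths removed. Partition the edges of $H'$ into open and closed trails, with as few loops as possible and, subject to this, as few closed trails as possible. Erase cycles from each open trail to obtain a complete path with the same half-edges. Let $\cC$ consist of these paths and the special paths.

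To prove (iii), suppose that $S$ is adjacent to $R$ and that all half-edges belonging to $S$ lie on loops. An $S$-loop in our partition shares no vertex with a closed trail, as the two could be merged. Nor does it share a vertex with an open trail that is not an $S$-loop, as exchanging their final parts would reduce the number of loops. So some component of $H'$ has all its edges on $S$-loops, and different pockets give different components. A vertex of this component outside $B$ has lost at most $2(1/20+3\theta)k$ edges to special paths and has at most $200\theta k$ neighbours in $S$. It therefore has at least $k$ neighbours in the component. So there are at most $|B|+|R|/k$ such pockets.

To prove (ii), let $u\in R\setminus B$ lie on $c_u$ paths of $\cC$. There is at most one port at $u$, so
\begin{equation}\label{eq:mass}
a_u^\pm(R)\le k+|\ex(u)|/2-(1-q)(c_u-1).
\end{equation}
Every half-edge lies on a path of $\cC$, so $c_u\ge|\ex(u)|$. This gives the first bound.

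Now let $u\in K^\circ$. Then $u$ lies on $(\theta+o(1))k$ special paths that start at a port in $K^\circ$, and on $(\theta+o(1))k$ others that end at one. The excess half-edges at $u$ are all entries or all exits, so one of these two families uses none of them. Thus $c_u\ge(2\theta-o(1))k$ and $c_u\ge|\ex(u)|+(\theta-o(1))k$. Averaging gives $c_u\ge|\ex(u)|/2+(1.5\theta-o(1))k$. Since $c_u\le3k$ and $q\ll\theta$, the second bound follows from \eqref{eq:mass}.
\end{proof}

\subsection{Final proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
We use the partition of $V(D)$ into $R$ and the members of $\cS$. By Lemma~\ref{lma:pocket} and the definition of a pocket, these members have the required sizes and boundaries. If $V(D)\in\cS$, then $m=\ex(D)$ in Lemma~\ref{lma:pocket}, and $k_S+1-m\le k+1$ ports suffice. So assume that $V(D)\notin\cS$. As $D$ is connected, every $S\in\cS$ is then adjacent to its complement.

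\medskip\noindent
{\bf Decomposing $\cN(R)$.} Take $B,H,\cC$ from Lemma~\ref{lma:link}. Put $b:=1/2-0.6\theta$ on $R_1$ and $b:=1/2-\eps/2$ on $R_2$. We check \eqref{eq:budget} for $u\in R\setminus B$. By \eqref{eq:spread} and Lemma~\ref{lma:link}(ii), we always have $f_u^\pm\le1/2+1/k$.
\begin{itemize}
\item If $z\in R_2$, then $f_u^\pm(z)<1/2-\eps$ by Lemma~\ref{lma:cluster}. This suffices, as $\mu\le1+\theta/100$.
\item If $z\in R_1$ and $u$ is inner, then $f_u^\pm(z)\le1/2-0.7\theta$ by \eqref{eq:spread}. Again this suffices.
\item If $z\in R_1$ and $u$ is not inner, then Lemma~\ref{lma:cluster} shows that at least one of $f_u^+(z)$ and $f_u^-(z)$ is less than $1/2-\eps$. If $\min\{t,1-t\}\ge1/1000$, the left side of \eqref{eq:budget} is at most $(1+\theta/100)(1/2+1/k-\eps/1000)$. Otherwise it is at most $(1-2\theta)(1/2+1/k)$. Both are at most $b(z)$.
\end{itemize}
So Lemma~\ref{lma:round} gives a random perfect decomposition $\cP$. Including the ports of Lemma~\ref{lma:link}(i), the expected number of ports added to $\cN(R)$ is at most $(1/2-\theta/20+o(1))|R|$.

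Call $S\in\cS$ \emph{linked} if it is adjacent to another member of $\cS$, or if some half-edge belonging to $S$ lies on a path of $\cP$ that is not a loop. Call $S$ \emph{solitary} if some vertex of $R$ has an out-neighbour in $S$ and none in any other member of $\cS$. There are at most $|R|$ solitary pockets. By Lemmas~\ref{lma:link}(iii) and~\ref{lma:round}(ii), on average at most $(q+o(1))|R|$ of them are unlinked. So we may fix $\cP$ such that
\begin{equation}\label{eq:count}
\#\{\text{ports added in }R\}+\#\{\text{unlinked solitary pockets}\}\le(1/2-\theta/40)|R|.
\end{equation}

Suppose that $S$ is neither linked nor solitary. Then $\cP$ contains an $S$-loop, with last vertex $x$, say. There is also an exit at $x$ that belongs to another pocket. The path using this exit does not begin with a half-edge belonging to $S$, since $S$ is unlinked. Exchange the exits of the two paths. Neither new path is a loop, so $S$ becomes linked and every linked pocket stays linked. Repeating this, we may assume that all unlinked pockets are solitary.

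\medskip\noindent
{\bf Adding the pockets.} Cut every loop of $\cP$ at one of its vertices, using one port. Decompose each $\cN(S)$ by Lemma~\ref{lma:pocket}, and rejoin the two halves of every edge of $D$ between different parts.

Each trail obtained in this way is a path. Indeed, a path in a pocket has at most one boundary half-edge. So the trail consists of at most one path in $R$ and at most two paths in pockets, and these pockets are distinct. We have therefore found a perfect decomposition of $\cN(V(D))$ with added ports, and it remains to count them.

Suppose that $\cN(S)$ has $m$ entries and that $\cP$ had $\ell$ $S$-loops. Put $m':=m-\ell$. The loops account for $\ell$ boundary entries and $\ell$ boundary exits of $\cN(S)$, which leaves $m'$ of each kind of half-edge. Hence $|\ex(v)|\le m'$ for all $v\in S$, and $m'\ge1$ if $S$ is linked. As $d$ is even, $k_S\le k+\lfloor m'/2\rfloor$. So the number of ports used for $S$ and its loops is
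\[
k_S+1-m+\ell\le k+1-\lceil m'/2\rceil.
\]
This is at most $k+1$, and it is at most $k$ if $S$ is linked. Together with \eqref{eq:count}, we obtain
\[
\pn(D)\le\ex(D)+k|\cS|+(1/2-\theta/40)|R|,
\]
which proves the theorem with $c=\theta/40$.
\end{proof}

\section{Conclusion}

For large even $d$ and every multiple $n$ of $d+1$, Theorem~\ref{thm:main} determines the largest value of $\pn(D)-\ex(D)$ over all orientations of connected $d$-regular graphs on $n$ vertices. It does not settle Pullman's conjecture, which predicts that this difference is zero when $d$ is odd. Our argument falls short of that for two reasons. It pays for the influence at a vertex with an entry and an exit together, whereas the vertices of positive and negative excess may be far apart. It also makes errors of size $o(n)$, for which Pullman's conjecture leaves no room.

It would also be interesting to know whether regularity is needed. Does every connected oriented graph $D$ on $n$ vertices with sufficiently large minimum degree satisfy $\pn(D)\le\ex(D)+\lceil n/2\rceil$?

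\end{document}
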